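# Flat Regular Models of Elliptic Threefolds in Arbitrary Characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S$ be a regular excellent surface whose closed points have perfect residue fields. We show that every elliptic curve over the function field of $S$, and every quasi-elliptic curve with a rational point, has a flat projective model with regular total space after finitely many point blowups of $S$. This extends Miranda's theorem to the residue characteristics $2$ and $3$, equal or mixed. The proof follows the Newton polygon of a Weierstrass equation through the blowups. In characteristic $2$ a second polygon is needed, and the two are combined into one invariant that does not increase.

## 1. Introduction

An elliptic curve over the function field of a surface can be spread out to a threefold fibred over that surface. One wants the threefold to be regular and the fibration to be flat. Miranda [Mi] showed in characteristic zero that both can be achieved after blowing up the surface. Here the same is proved in all characteristics. The new cases are those where $2$ or $3$ is not invertible. They include every arithmetic surface that is proper over $\mathbb Z$.

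The algorithm is simple. One tries to resolve the minimal Weierstrass model by blowing up its singular curves. This fails over finitely many points of the base. These points are blown up, and one tries again. The difficulty is to show that the procedure stops.

We measure progress by the *height* of the Newton polygon of the Weierstrass equation, taken in the best possible coordinates. In characteristics $2$ and $3$ the height can go up under blowup. Each increase is bounded, and it is preceded by blowups that at least halve the relevant edge of the polygon. In characteristic $3$ this is nearly all that is needed.

In characteristic $2$ the same argument only brings the height down to $1/2$. Moreover, the height does not see the singularities that come from fibres of type $I_n^*$. These are measured by a second number, the *depth*, which can also go up. We show that a rounded half of the depth, paired with the height, never increases and drops often enough (Section 6).

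*Scope.* The argument needs no ground field, no resolution of threefolds and no minimal model program. The model obtained is a crepant resolution of a Weierstrass model.

*Limits.* The base has dimension two, the residue fields of its closed points are perfect, and the curve has a rational point. All three assumptions are used.

## 2. Context

Over a discrete valuation ring, regular models of elliptic curves are produced by Tate's algorithm [Ta], which Szydlo extended to imperfect residue fields [Sz2]. Over a surface, regularity and flatness work against each other. Resolving the threefold, which is possible by Cossart and Piltant [CP], may create two-dimensional fibres. Flattening may create new singularities.

Miranda works with an equation $y^2=x^3+ax+b$. He blows up the base until the discriminant has normal crossings and only certain pairs of Kodaira fibres collide, and then resolves these collisions by hand. Szydlo's thesis [Sz1] carries this over to higher-dimensional and arithmetic bases, away from the residue characteristics $2$ and $3$. See [EY, §2] for an account of both works, and [Gra] for an approach through minimal models in characteristic zero.

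Miranda's models are used in boundedness results for elliptic Calabi–Yau threefolds [Gro, FHS]. They also underlie the Ogg–Shafarevich theory of Dolgachev and Gross [DG]. The first section of that paper is written for excellent bases and assumes that a flat regular model is given. To our knowledge, the existence of such models in residue characteristics $2$ and $3$ has been open.

In these characteristics the classical invariants carry too little information. In characteristic $3$ the curve
$$y^2=x^3-u^{2N}x+f(u,v)$$
has discriminant $u^{6N}$ and $j=0$, whatever $f$ is. Yet its singularities depend on $f$. For $f=uv$, for instance, the threefold has an isolated singular point. A translation of $x$ changes $f$ by $\rho^3-u^{2N}\rho$, so for large $N$ one has to simplify a function modulo cubes.

The following ideas are taken from earlier work. The polygon, its preparation and the use of its highest vertex are due to Hironaka [Hi1, Hi2]. T. and V. Dokchitser [DD] read Kodaira types from $\min v(a_i)/i$. Lemma 4 is an analogue of Moh's bound [Mo], and we prove it by differentiating, as in [HW, Lemma 2]. Hauser and Wagner [HW, §§6, 10] offset the increase for surfaces $x^p+F(y,z)$ in two ways: by the halving that precedes it, and by the position of the polygon relative to an axis. We use both. The list of collisions in Section 8 is Miranda's.

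## 3. Results

A *surface* is an integral, separated, noetherian, excellent scheme of dimension two whose closed points have perfect residue fields. A *Weierstrass cubic* over a field $K$ is the projective curve defined by
$$F=y^2+a_1xy+a_3y-x^3-a_2x^2-a_4x-a_6,\qquad a_i\in K .$$
If it is a regular scheme, it is elliptic when its discriminant $\Delta$ is non-zero, and quasi-elliptic otherwise.

**Theorem 1.** *Let $S$ be a regular surface with function field $K$, and let $E$ be a regular Weierstrass cubic over $K$. There are a finite sequence of blowups of closed points $S'\to S$ and a flat projective morphism $X\to S'$ with generic fibre $E$ such that $X$ is regular. The origin of $E$ extends to a section, and $\omega_{X/S'}$ is the pullback of an invertible sheaf on $S'$.*

A regular proper curve of genus one with a rational point is a Weierstrass cubic. Together with the resolution of surfaces [Li], Theorem 1 therefore gives the following.

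**Corollary 1.** *Over a perfect field of any characteristic, every elliptic or quasi-elliptic threefold with a rational section is birational, as a fibration, to a flat morphism $X\to S$ of smooth projective varieties which has a section and for which $K_X$ is a pullback from $S$.*

**Corollary 2.** *Every elliptic curve over the function field of a curve over a number field is the generic fibre of a flat morphism between regular schemes that are projective over $\mathbb Z$. No prime has to be inverted.*

## 4. The invariant

### 4.1. Reduced equations

A *translation* is a substitution $(x,y)\mapsto(x+\rho,\ y+\sigma x+\tau)$. Two equations of $E$ differ by a translation and a scaling $a_i\mapsto\lambda^ia_i$.

For a valuation $w$ put
$$\mu=\mu_w(F)=\min_i w(a_i)/i .$$
Give $x,y$ the weights $2\mu,3\mu$. The terms of $F$ of lowest weight form the *initial form* $\operatorname{in}_wF$, a polynomial over the graded ring of $w$. A *homogeneous translation* is one in which $\sigma,\rho,\tau$ are homogeneous elements of this ring, of degrees $\mu,2\mu,3\mu$. Thus $\sigma=0$ if $\mu$ is not a value of $w$, and likewise for $\rho$ and $\tau$. We call $F$ *$w$-reduced* if no homogeneous translation turns $\operatorname{in}_wF$ into $y^2-x^3$.

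**Lemma 1.**

(a) *If two equations with $\mu_w\ge\mu$ differ by a translation, then $w(\sigma)\ge\mu$, $w(\rho)\ge2\mu$ and $w(\tau)\ge3\mu$.*

(b) *The $w$-reduced translates of $F$ are those that maximize $\mu_w$. Their initial forms differ by homogeneous translations. We denote the maximum by $h_w$.*

(c) *If $w$ is discrete of rank one, a reduced equation stays reduced under extensions with ramification index one and separable residue extension.*

*Proof.* Over a reduced ring, only the trivial translation fixes $y^2-x^3$, since it must fix the cusp and its tangent.

If $\mu'=\min(w(\sigma),w(\rho)/2,w(\tau)/3)$ were less than $\mu$, the weights $2\mu',3\mu'$ would give a non-trivial homogeneous translation fixing $y^2-x^3$. This proves (a). Part (b) follows, because homogeneous translations lift. For (c), a translation that takes a given form to $y^2-x^3$ is unique over every reduced ring, so it descends along separable field extensions. $\square$

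The curve $E$ stays regular over every separable extension of $K$. By excellence this applies to the fraction fields of all completions used below. Over these fields, therefore, no equation of $E$ has $a_3=a_4=a_6=0$.

### 4.2. The boundary

Choose a divisor $L$ on $S$ with $\operatorname{div}(a_i)+iL\ge0$ for all non-zero $a_i$. It defines a Weierstrass model $W\to S$. By embedded resolution of curves we may assume that there is a simple normal crossings divisor $B$, the *boundary*, such that $W$ is regular over $S\setminus B$. If $\Delta\ne0$, we also require that $B$ contain the zeros of $\Delta$.

For a component $D$ of $B$, write $h_D$ for the number $h_{\operatorname{ord}_D}$ of a local equation of $W$.

**Lemma 2.** *The number $h_D$ exists, and $W$ can be modified over $B$ so that $0\le h_D<1$ for all $D$.*

*Proof.* Let $s$ be a closed point of $D$, let $u$ be an equation of $D$ at $s$, and let $F$ be an equation of $W$ over $\mathcal O_{S,s}$. Suppose that $F$ is not $\operatorname{ord}_u$-reduced. The homogeneous translation which shows this has coefficients in the normal ring $\mathcal O_{D,s}$, by Lemma 1(a) with $\mu=0$. It lifts to $\mathcal O_{S,s}$ and raises $\mu_{\operatorname{ord}_u}$.

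This can happen only finitely often, since otherwise $E$ would become $y^2=x^3$ over the completion of $K$ at $D$. Once $F$ is reduced, divide $a_i$ by $u^{i\lfloor h_D\rfloor}$. The local equations so obtained glue, by Lemma 1(a) at the points of codimension one. $\square$

From now on $W$ is this *minimal* model. When a point of $B$ is blown up, we replace $B$ by its reduced preimage, and we pull $W$ back and make it minimal again.

A point $s\in B$ of codimension two in $S$ is *free* if it lies on one component of $B$, and a *corner* if it lies on two. We write $R$ for the completed strict henselization of $\mathcal O_{S,s}$. Its residue field $k$ is algebraically closed, of characteristic $p\ge0$. We choose parameters $u,v$ such that $B$ is given by $u=0$ or by $uv=0$. Constants of $k$ are lifted to $R$ without comment, and $\varepsilon$ always stands for a unit.

### 4.3. The polygon

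Let $\mathcal N(f)$ be the Newton polygon of an element or ideal $f$ of $R$ with respect to $u,v$. The exponent of $v$ is drawn vertically and is called the *height*. The polygon $\Pi(F)$ is the convex hull of the sets $\frac1i\mathcal N(a_i)$.

We use two kinds of monomial valuations. A *weight* $\nu=(q,r)$ gives $u,v$ the non-negative integer values $q,r$. A *monomial order* $w$ is an ordering of the group $\mathbb Z^2$ in which $(1,0)$ and $(0,1)$ are positive. It assigns to $f$ its smallest exponent.

For a monomial order, $\mu_w(F)$ is a vertex $P$ of $\Pi(F)$, and $\operatorname{in}_wF$ depends only on $P$. We call it the *form* of $P$ and write $\bar a_i$ for its coefficients. The equation is *prepared* if it is reduced for all monomial orders. By Lemma 1(b) it is then reduced for all weights.

Every equation over $R$ can be prepared by a translation over $R$, by Hironaka's procedure. If $F$ is not reduced at the vertex $P$, translate by monomials with exponents $P,2P,3P$. This removes $P$, shrinks the polygon and keeps the forms of the other vertices. Always treating a vertex of least total degree, one gets a convergent process.

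A vertex of a prepared equation has order $1,2,3,4$ or $6$ in $(\mathbb Q/\mathbb Z)^2$. Its form, with $u=v=1$, is as follows.

| Order | Form |
|---|---|
| $6$ | $y^2-x^3-\bar a_6$, with $\bar a_6\neq0$ |
| $4$ | $y^2-x^3-\bar a_4x$, with $\bar a_4\ne0$ |
| $3$ | $y^2+\bar a_3y-\bar a_6-x^3$, where the quadratic in $y$ has distinct roots |
| $2$ | $y^2$ minus a cubic in $x$ with three or two distinct roots |
| $1$ | a smooth or nodal cubic |

A vertex of order $2$ whose cubic has a double root is called *starred*. It corresponds to the Kodaira types $I_n^*$ with $n>0$. To *normalize* a starred vertex $P$ is to move the double root to $0$, by translating $x$ by a monomial with exponent $2P$. This changes neither the polygon nor the forms of the other vertices.

### 4.4. The second polygon

In this subsection $p=2$. Put
$$J=(a_2a_3^2,\ a_4^2,\ a_2a_6).$$
Let $w$ be a weight or a monomial order, and put $c=w(a_2)$. We say that $F$ is *starred for $w$* if
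$$2w(a_1)>c,\qquad w(J)>4c,\qquad \operatorname{in}_w a_2\text{ is not a square}.$$
For a monomial order this means that $\mu_w(F)$ is a normalized starred vertex.

Put $\theta=w(J)-c$, so that $\theta>3c$. Give $x,y$ the weights $(\theta-c)/2$ and $\theta/2$. Then $x^3$ and $a_1xy$ have weight greater than $\theta$. The terms of weight $\theta$ form the *conic*
$$y^2+\bar a_3y+\bar a_2x^2+\bar a_4x+\bar a_6 .$$

A translation is *admissible* for $w$ if $2w(\sigma)\ge c$, $2w(\rho)\ge\theta-c$ and $2w(\tau)\ge\theta$. It keeps $F$ starred, does not lower $\theta$, and acts on the conic through its initial part. Put
$$\mathcal D=\bar a_4^2+\bar a_2\bar a_3^2,\qquad \Omega=d\bar a_2\wedge d\bar a_6 .$$
Admissible translations preserve $\mathcal D$. As $\bar a_2$ is not a square, $\mathcal D=0$ holds only if $\bar a_3=\bar a_4=0$. In that case they replace $\bar a_2$ by $\bar a_2+\bar\sigma^2$ and $\bar a_6$ by $\bar a_6+\bar\tau^2+\bar\rho^2\bar a_2$, so they preserve $\Omega$.

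We call the conic *proper* if $\mathcal D\ne0$ or $\Omega\ne0$. An admissible translation of an equation with proper conic keeps the conic proper and does not change $w(J)$.

We write $\mathbf u^c$ for the monomial with exponent $c$.

**Lemma 3.** *Let $F$ have coefficients in $R$ and be starred for a monomial order $w$, with $c=w(a_2)\in\{0,1\}^2$.*

(a) *Some translation with $\sigma=0$ and $\rho,\tau\in R$ makes the conic proper and has the following two properties. It is admissible for every weight or monomial order for which $F$ is starred and $a_2$ has the same value as $\mathbf u^c$. For every weight $\nu$ with $\mu_\nu(F)=\delta$ and $\nu(\mathbf u^c)=2\delta$, it satisfies $\nu(\rho)\ge2\delta$ and $\nu(\tau)\ge3\delta$.*

(b) *All translates of $F$ that are starred for $w$ with proper conic have the same value $w(J)$.*

*Proof.* (a) If the conic is not proper, then $\bar a_3=\bar a_4=0$, and $\theta\equiv0$ or $\theta\equiv c$ modulo $2$. Translate $y$ by $\sqrt{\bar a_6}$, respectively $x$ by $\sqrt{\bar a_6/\bar a_2}$. These monomials lie in $R$ because $c\in\{0,1\}^2$. The step raises $\theta$. It has both stated properties, because $\theta\in\mathcal N(a_6)$, and it preserves their hypotheses.

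Repeat this, transfinitely if necessary. The monomials added to $\rho$ are pairwise distinct, and so are those added to $\tau$. Hence the sums converge at limit stages. Their tails are admissible, so $\theta$ is strictly increasing throughout. As $\theta$ lies in $\mathbb N^2$ and $J$ never vanishes, the process stops.

(b) Let $F$ have a proper conic, and let $F^*$ be a translate that is starred for $w$. Both are $w$-reduced, and the homogeneous translation between their initial forms is trivial. So $2w(\sigma)>c$, $w(\rho)>c$ and $2w(\tau)>3c$.

If the translation is admissible, we are done. Otherwise $\min(2w(\tau),2w(\rho)+c)$ lies strictly between $3c$ and $\theta$. The conic of $F^*$ is then a non-trivial translate of $y^2+\bar a_2x^2$, and it is not proper. $\square$

### 4.5. Height and depth

Let $s$ be a free point, with $p$ arbitrary. Let $w_0$ be the lexicographic order that compares exponents of $u$ first. As a valuation it does not depend on $v$. The leftmost vertex of a prepared equation of $W$ is
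$$P=h_{w_0}=(\alpha,\beta).$$
By Lemma 1(c), $\alpha=h_D<1$. We call $\beta$ the *height* of $s$, and we call $s$ starred if $P$ is.

Suppose that $p=2$, that $s$ is starred and that $\beta\le\frac12$. Normalize $P$ and apply Lemma 3 for $w_0$. The height $d$ of $w_0(J)$ is the *depth* of $s$. It is the height of the leftmost vertex of $\mathcal N(J)$.

A free point is *final* in the following cases.

1. $\beta=0$, and either $p\neq2$ or $s$ is not starred.
2. $\beta=\frac16$ and $\alpha\notin\{\frac16,\frac56\}$.
3. $p=2$, $s$ is starred, $P$ is $(\frac12,0)$ or $(0,\frac12)$, and $d\le1$.

For $p=2$, call $s$ *low* if $\beta<\frac12$, or if $\beta=\frac12$ and $s$ is starred. The invariant of a low point that is not final is
$$i(s)=(m,\beta),\qquad m=\begin{cases}\max(1,\lceil d/2\rceil)&\text{if $s$ is starred,}\\ \lceil4\beta\rceil&\text{otherwise.}\end{cases}$$
These pairs are ordered lexicographically. In the second case, $m=2$ for $\beta=\frac13$, and $m=1$ for $\beta=\frac16$ or $\frac14$.

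*Remark 1.* The rounding is needed. For $y^2=x^3+(u+v)x^2+uv^2+u^8v$ in characteristic $2$ the depth is $3$. At the origin of the chart $(u,v/u)$ it is $4$.

## 5. Logical structure of the proof of Theorem 1

Order the components of $B$ so that those with $h_D=\frac12$ come last. For each component $D$ in turn, blow up the reduced closure of the singular points that lie over the generic point of $D$, and repeat until there are none. Applied to $W$, this is the *standard process*.

**Proposition 1.** *Over $\mathcal O_{S,D}$ the standard process is finite and gives a crepant resolution of $W$.*

The process thus yields a projective morphism $X\to S$. Call a point $s\in S$ *good* if, for every permitted ordering, the fibre $X_s$ has dimension one and $X$ is regular along it. Otherwise call it *bad*.

The bad points form a closed subset of $B$ that contains no point of codimension one in $S$. So they are finite in number. Goodness can be tested over $R$, because $\mathcal O_{S,s}\to R$ is a regular homomorphism.

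Consider an infinite sequence $s_0,s_1,\dots$ of boundary points, where $s_{j+1}$ is a closed point of the exceptional curve of the blowup of $s_j$.

**Proposition 2.** *If the sequence has infinitely many free points and infinitely many corners, it contains a final point.*

**Proposition 3.** *Final points are good.*

**Proposition 4.** *If almost all $s_j$ are free, or almost all are corners, the sequence contains a good point.*

*Proof of Theorem 1.* Blow up all bad points, and repeat. Every new bad point lies over an old one. If this never stopped, König's lemma would give an infinite sequence of bad points, contrary to Propositions 2–4. So we reach a surface $S'$ all of whose points are good.

Then $X$ and $S'$ are regular and the fibres are curves, so $X\to S'$ is flat. The zero section lies in the smooth locus of $W$ and is not modified. Every exceptional divisor of $X\to W$ dominates a curve of $S'$, so $X\to W$ is crepant by Proposition 1. Finally, $\omega_{W/S'}$ is a pullback from $S'$, as for any Weierstrass model. $\square$

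Proposition 2 is the main point. It is proved in Section 6, Propositions 1 and 3 in Section 7, and Proposition 4 in Section 8.

For Proposition 2 we compare a free point $s$ of the sequence with the next free point $s'$. There are two possibilities.

**(H) Horizontal move.** The point $s'$ follows $s$ directly. Choose $v$ so that $s'$ lies on the strict transform of $v=0$. Put $\nu=(q,r)=(1,1)$, $U=u$, $t=v/u$ and $t_0=0$.

**(T) Translational move.** There are corners between $s$ and $s'$. The boundary component through $s'$ is then the divisor of a weight $\nu=(q,r)$ with coprime $q>r\ge1$. Put $t=v^q/u^r$, and let $U$ be a Laurent monomial of weight $1$. The point $s'$ is given by $t=t_0$ for some $t_0\in k^*$.

In both cases $U$ and $t$ generate the group of Laurent monomials, $(U,t-t_0)$ are parameters at $s'$, and $\nu=\operatorname{ord}_U$.

## 6. Proof of Proposition 2

Let $F$ be a prepared equation at $s$. Primes refer to $s'$. Put $\delta=\mu_\nu(F)$ and let $n$ be its denominator. Then $\alpha'$ is the fractional part of $\delta$.

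The *face* is the vertex or edge of $\Pi(F)$ on which $\nu$ is minimal. Let $w^+$ and $w^-$ be the monomial orders that refine $\nu$ and select the upper and the lower end of the face.

The coefficients of $\operatorname{in}_\nu F$ are $U^{i\delta}A_i$, where $A_i\in k[t,t^{-1}]$ vanishes unless $n\mid i$. In the coordinates $U,t$ the ends of the face are points $(\delta,\gamma^\pm)$, and the exponents of $A_i$ lie in $[i\gamma^-,i\gamma^+]$. Put $\ell=\gamma^+-\gamma^-\in\frac1{12}\mathbb Z$. The heights of the two ends differ by $q\ell$, so
$$\ell\le\beta/q .\tag{1}$$

Under a horizontal move, $w^-$ becomes the order $w_0$ of $s'$. The new leftmost vertex comes from the lower end of the face, and so $\beta'\le\beta$.

### 6.1. The height under translational moves

Write $\partial=d/dt$, and $\operatorname{ord}$ for the order at $t_0$. The *span* of a non-zero Laurent polynomial is the difference of its extreme exponents. For $t_0\ne0$ it bounds the order.

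Let $b_2,b_4,b_6,c_4,c_6$ be Tate's quantities formed from the $A_i$. For $p=2$ put
$$G_4=A_4+A_2^2,\qquad G_6=A_6+A_2A_4 .$$
If $p=2$ and $A_1=A_3=0$, a translation acts by
$$A_4\mapsto A_4+\rho^2,\qquad G_4\mapsto G_4+\sigma^4,\qquad G_6\mapsto G_6+\tau^2+\sigma^2(A_4+\rho^2).\tag{2}$$

Consider the following lists.

| Case | List |
|---|---|
| $p\ne2,3$ | $c_4,\ c_6$ |
| $p=3$, $3\mid n$ | $b_6$ |
| $p=3$, $3\nmid n$ | $b_2,\ b_4,\ \partial b_6$ |
| $p=2$, $n$ even | $G_4,\ G_6$ |
| $p=2$, $n$ odd | $A_1,\ A_3,\ \partial A_4,\ \partial G_6,\ \partial\sqrt{G_4}$ |

Each entry is invariant under homogeneous translations, provided the earlier entries of its list vanish. If all entries vanish, the form is a homogeneous translate of $y^2-x^3$. For $p\ne2$ both statements follow by completing the square, and for $p=2$ they follow from (2).

Hence there is a first non-zero entry $I$. Let $e$ be its weight, where $A_i$ has weight $i$ and $\partial$ is ignored.

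**Lemma 4.** *Under a translational move, $\beta'\le\ell$ if $I$ is not a derivative. If $I$ is a derivative, then $n\le3$ and*
$$e\beta'-1\le\operatorname{ord}I\le e\ell .$$
*In particular, if $\ell<\frac16$ and $\beta'=\frac16$, then $s'$ is final.*

*Proof.* A prepared equation at $s'$ is $\nu$-reduced. By Lemma 1 its initial form is, up to scaling, a homogeneous translate of $\operatorname{in}_\nu F$ over $k((t-t_0))$. It therefore has the same $I$.

Its $i$-th coefficient has order at least $i\beta'$. So $\operatorname{ord}I\ge e\beta'$, or $\operatorname{ord}I\ge e\beta'-1$ for a derivative. On the other hand, $I$ has span at most $e\ell$. The condition $n\le3$ is read from the table; note that $b_4\ne0$ if $p=3$ and $n=4$. $\square$

*Proof of Proposition 2 for $p\ne2$.* There are infinitely many translational moves. For $p\ne2,3$ each of them at least halves $\beta$, so $\beta$ reaches $0$.

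Let $p=3$. Then $\beta'\le\beta/2+\frac16$, so we reach $\beta\le\frac13$. We claim that the next translational move gives $\beta'\le\frac16$. By Lemma 4 this can fail only if $I=\partial b_6$ vanishes at $t_0$. That requires $\ell=\frac16$ and $q=2$, with the lower end of the face on the horizontal axis.

In that case $b_6$ has at most two terms. The one at the lower end comes from $u^{3\delta}$. As $n\le2$, this monomial, if present, is a cube. So $\partial b_6$ is a monomial and does not vanish at $t_0$. This proves the claim. One further translational move has $\ell\le\frac1{12}$ and leads to a final point. $\square$

For the rest of this section $p=2$. A derivative is then a square, so its order is even.

**Lemma 5.** *Consider a translational move.*

(a) *If $\beta>\frac12$, then $\beta'<\beta$.*

(b) *If the face is a single starred vertex, then $s'$ is starred and $P'$ is $(\frac12,0)$ or $(0,\frac12)$.*

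(c) *If $\beta\le\frac12$ and the face is not a single starred vertex, then $\beta'\le\frac14$. If moreover $s'$ is starred, then $d'\le2$.*

(d) *If in (c) we have $\beta\le\frac14$, then $\beta'\le\frac16$.*

*Proof.* (a) We have $\beta'\le\beta/2+\frac14<\beta$, unless $I=\partial\sqrt{G_4}$. In that case $\operatorname{ord}I$ is even and at most $\beta$. So either $\beta'\le\frac12$, or $\beta\ge2$ and $\beta'\le(\beta+1)/2$.

(b) After normalizing, the initial form is $y^2-x^3-aU^{2\delta}t^jx^2$. If $2\delta$ is odd, then $P'=(\frac12,0)$. Otherwise $j$ is odd. A translation with $\sigma$ a constant multiple of $U^\delta$ replaces $t^j$ by $t^j-t_0^j$, and so $P'=(0,\frac12)$.

(c) Here $\ell\le\frac14$. We first show:

$(*)$ *The form $\operatorname{in}_\nu F$ is not a homogeneous translate of $y^2-x^3-U^{2\delta}\Lambda x^2$ with $\Lambda\in k[t,t^{-1}]$.*

Suppose it were. If $n=1$, remove the even powers of $t$ from $\Lambda$ by means of $\sigma$. Lemma 1(b) for $w^\pm$ then shows that both ends of the face are starred. So $\ell\in\frac12\mathbb Z$, which forces $\ell=0$, against the hypothesis.

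By $(*)$ we have $I\ne\partial\sqrt{G_4}$. If $I$ is a derivative, its order is even and at most $\frac32$, so $\beta'\le1/e\le\frac14$. Otherwise $\beta'\le\ell\le\frac14$.

Now let $s'$ be starred. Then $P'=(\frac12,0)$ and $n=2$. Suppose that $d'\ge3$. In an equation at $s'$ that computes $d'$, we have $\operatorname{ord}A_4\ge2$ and $\operatorname{ord}A_6\ge3$. Hence $\operatorname{ord}G_6\ge2$, and $\partial G_4$ vanishes at $t_0$.

But $G_4$ and $G_6$ are invariants, and each is zero or has span at most $1$. So $G_6=0$ and $\partial G_4=0$. The cubic in $\operatorname{in}_\nu F$ is then a translate of $x(x+\sqrt{G_4})^2$, contrary to $(*)$.

(d) Suppose that $\beta'=\frac14$. Since $\ell\le\frac18$, we must have $I=\partial A_4$. Thus $n=1$ and $A_1=A_3=0$. By (2), the expression
$$G_4(\partial A_4)^2+(\partial G_6)^2$$
is invariant. It is non-zero because $G_4$ is not a square. It vanishes at $t_0$, since a prepared equation at $s'$ has $\operatorname{ord}G_4\ge1$ and $\operatorname{ord}G_6\ge2$. So it is not a monomial, and $\ell=\frac1{12}$.

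The vertices have heights in $\{0,\frac16,\frac14\}$. Hence $q$ is $2$ or $3$, and the lower end of the face is $Q=(\delta/q,0)$ with $\delta\in\mathbb Z$.

If $q=3$, then $Q$ has order $1$ or $3$, and its form has $\bar a_1=\bar a_3=0$. In characteristic $2$ the table in 4.3 excludes this. If $q=2$, then $\gamma^-\in\frac12\mathbb Z$. The only possible exponent of $A_4$ is then the even number $4\gamma^-$, so $\partial A_4=0$. This is again a contradiction. $\square$

By (a), (b) and (c), the sequence reaches a low point, and a translational move from a low point gives a low point. So does a horizontal move: if $\beta'=\frac12$, then the lower end of the face is $P$. From now on $s$ and $s'$ are low.

### 6.2. The depth

**Lemma 6.** *Let an equation at $s$, not necessarily prepared, be starred for $\nu$ and for $w^+$, with proper conic for $w^+$. Let $d_1$ be the height of $w^+(J)$. For a translational move assume that $\operatorname{in}_\nu a_2$ is a monomial. For a horizontal move assume that $\operatorname{in}_{w^-}a_2$ is not a square. Then $s'$ is starred and*
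$$d'\le\lceil d_1/q\rceil .$$

*Proof.* Form $\mathcal D$ and $\Omega$ for $\nu$. If $\mathcal D=0$, then the highest term of $\Omega$ is non-zero, because the conic for $w^+$ is proper. So the conic for $\nu$ is proper. Write
$$\Omega=\mathcal L\,\frac{du}u\wedge\frac{dv}v=\mathcal L\,\frac{dU}U\wedge\frac{dt}t .$$

The monomials of $\mathcal D$ and $\mathcal L$ lie on the $\nu$-face of $\mathcal N(J)$, so their heights are at most $d_1$. Those of $\mathcal L$ have height at least $1$, because the differentials of two powers of $u$ have product zero.

Pull the equation back to $s'$, translate by $\sigma$ as in Lemma 5(b) if needed, and scale by a power of $U$. The result is starred for the order $w_0$ of $s'$. Apply Lemma 3 for this order. All translations used are admissible for $\nu$. So, up to powers of $U$, they preserve $\mathcal D$, and they preserve $\Omega$ if $\mathcal D=0$.

Suppose that $\mathcal D\ne0$. It is the initial form of an element of $J$, so $d'\le\operatorname{ord}\mathcal D\le d_1/q$.

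Suppose that $\mathcal D=0$. Then $d'=\operatorname{ord}(\bar a_2\bar a_6)$ for the new equation. For a horizontal move this is at most $\operatorname{ord}\mathcal L\le d_1$. For a translational move,
$$d'-1\le\operatorname{ord}\mathcal L\le(d_1-1)/q,$$
which gives the claim. $\square$

We record the possible leftmost vertices of a low point. If $\beta$ is $\frac16$ or $\frac13$, then $\alpha\in\frac16\mathbb Z$. If $\beta=\frac14$, then $\alpha\in\frac14\mathbb Z$. If $\beta=\frac12$, then $\alpha\in\frac12\mathbb Z$.

A starred vertex $Q\ne P$ on the face has height $0$, and its first coordinate lies in $(\alpha,\alpha+\beta]$. Hence
$$Q=(\tfrac12,0),\qquad \alpha<\tfrac12\le\alpha+\beta r/q .\tag{3}$$

**Lemma 7.** *Suppose that the face is a single starred vertex $Q$. Then $s'$ is starred. If $Q=P$, then $d'\le\lceil d/q\rceil$. Otherwise $d'\le\lceil2/q\rceil$.*

*Proof.* Normalize $Q$, so that $F$ is starred for $\nu$ and $w^+$.

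If $Q=P$, apply Lemma 3 for $w_0$ and then for $w^+$. The second translation is admissible for $w_0$, so the leftmost vertex of $\mathcal N(J)$ still has height $d$. Thus $d_1\le d$, and Lemma 6 applies.

If $Q\ne P$, both inequalities in (3) are strict. This leaves only $P=(\frac13,\frac13)$ with $r/q>\frac12$. The polygon then has no vertices other than $P$ and $Q$. The weight $\nu_0=(2,1)$ has $\mu_{\nu_0}(F)=1$. Moreover $u$ divides $a_1$, and $uv$ occurs in $a_3$ by the table in 4.3.

Apply Lemma 3 for $w^+$. We have $\nu_0(\rho)\ge2$ and $\nu_0(\tau)\ge3$, so $uv$ still occurs in $a_3+\rho a_1+2\tau$. Also $\nu_0(J)\ge8$ still holds. Therefore the point $(3,2)$ of $\mathcal N(a_2a_3^2)$ lies on the $\nu_0$-face of $\mathcal N(J)$. As $r/q>\frac12$, the $\nu$-face is no higher. So $d_1\le2$, and Lemma 6 applies. $\square$

**Lemma 8.** *Let $P=(\alpha,\frac12)$ and $\nu=(1,1)$. Let an equation at $s$ be starred for $w_0$, with $\mu_\nu=\delta=\alpha+\frac12$. Suppose that $\alpha=0$ and $uv^2$ occurs in $a_6$, or that $\alpha=\frac12$ and $u^2v$ occurs in $a_3$. Then $d\ge3$.*

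*Proof.* Apply Lemma 3 for $w_0$, with $c=(2\alpha,1)$. We have $\nu(\rho)\ge2\delta$, $\nu(\tau)\ge3\delta$ and $w_0(\rho)>c$. So the part of $\rho$ of degree $2\delta$ is a multiple of $u^{2\delta}$.

For $\alpha=0$ the monomial $v^2$ does not occur in $a_4$. For $\alpha=\frac12$ the monomial $v$ does not occur in $a_1$. In both cases, therefore, the given monomial keeps its coefficient.

Hence $\mathcal N(J)$ contains the point $(8\alpha+1,3)$. Its degree $8\delta$ is the least possible, so it lies on a compact face. The leftmost vertex is at least as high. $\square$

### 6.3. Non-increase under horizontal moves

**Lemma 9.** *If neither $s$ nor $s'$ is final, a horizontal move gives $i(s')\le i(s)$.*

*Proof.* As $\beta'\le\beta$, it suffices to show that $m'\le m$. Let $Q$ be the lower end of the face.

*Case 1: $Q$ is not starred.* Then $m'=1$ unless $\beta'=\frac13$, and in that case $m'=2$. If also $\beta=\frac13$, then $m=2$. If $\beta=\frac12$, then $Q=(\alpha+\frac16,\frac13)$ and $P$ lies on the face. Normalize $P$. The form of $Q$ supplies the monomial required in Lemma 8, so $m\ge2$.

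*Case 2: $Q$ is starred and is the whole face.* This is Lemma 7.

*Case 3: $Q$ is starred and the face is an edge.* By (3), $Q=(\frac12,0)$ and $P$ is one of
$$(\tfrac13,\tfrac16),\quad(\tfrac13,\tfrac13),\quad(\tfrac14,\tfrac14),\quad(\tfrac16,\tfrac13),\quad(0,\tfrac12).$$
In the first case $s$ is final. In the second the face is $Q$ alone. In the other three, $P$ is the upper end of the face.

We have $\operatorname{in}_\nu F=y^2-\Phi$ for a cubic form $\Phi(x,u,v)$. We may assume that $d'\ge3$. Normalize $Q$ and apply Lemma 3 for $w^-$. This translates $x$ in $\Phi$ by a linear form in $u,v$. Afterwards $d'$ is the height of $w^-(J)$, so the new cubic is
$$\Phi_1=x^3+(au+\tilde av)x^2+bv^2x+\tilde bv^3,\qquad a\ne0 .$$
The coefficient of $uvx$ is not changed by such translations. It vanishes in $\Phi_1$, so $P\ne(\frac14,\frac14)$.

Suppose first that $(b,\tilde b)\ne(0,0)$. Then $d'\le4$ and $m'=2$. If $P=(\frac16,\frac13)$, then $m=2$ and we are done.

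If $P=(0,\frac12)$, normalize $P$ in the prepared equation. Its cubic is then $\Phi_1(x+l_1u+l_2v)$, where $l_2$ is a double root of $x^3+\tilde ax^2+bx+\tilde b$. We have $l_2\ne0$, because $(b,\tilde b)\neq(0,0)$. The coefficient of $uv^2$ in this cubic is $al_2^2\ne0$. So Lemma 8 gives $m\ge2$.

Suppose now that $b=\tilde b=0$. By Lemma 1(b) for $w^+$, we have $\tilde a\ne0$ and $P=(0,\frac12)$. Translate $x$ in the prepared equation by a linear form so that its cubic becomes $\Phi_1$. This keeps the polygon, since $u$ and $v$ have exponents $2Q$ and $2P$.

The equation is now starred for $w_0$, $\nu$ and $w^+$. Apply Lemma 3 for $w_0$ and then for $w^+$. As in Lemma 7 we get $d_1\le d$, and Lemma 6 gives $d'\le d$. $\square$

### 6.4. Decrease under translational moves

**Lemma 10.** *If neither $s$ nor $s'$ is final, a translational move gives $i(s')<i(s)$.*

*Proof.* Suppose that the face is a single starred vertex. Since $q\ge2$, Lemma 7 gives $d'\le m$. As $s'$ is not final, Lemma 5(b) gives $d'\ge2$. Therefore $m'=\lceil d'/2\rceil<m$.

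Suppose that it is not. Then $\beta>0$, because the polygon of a non-final point of height $0$ has just one vertex, and this vertex is starred. Lemma 5(c) gives $m'=1$ and $\beta'\le\frac14$. This settles the case $\beta>\frac14$.

If $\beta\le\frac14$, then $\beta'\le\frac16$ by Lemma 5(d). Equality would make $s'$ final, by Lemma 4. So $\beta'=0<\beta$. $\square$

The invariant takes values in a well-ordered set, and there are infinitely many translational moves. So Lemmas 9 and 10 complete the proof of Proposition 2.

## 7. Resolution along a boundary component

### 7.1. The blowups

Let $\mathcal O$ be a regular local ring of dimension one or two. Let $u$ be part of a regular system of parameters, and put $\bar{\mathcal O}=\mathcal O/(u)$. We allow an extra coefficient and consider the hypersurface
$$y^2+a_1xy+a_3y=a_0x^3+a_2x^2+a_4x+a_6 .\tag{4}$$

Write $a_{i,j}$ for the class of $a_i/u^j$ in $\bar{\mathcal O}$. A polynomial or form over $\bar{\mathcal O}$ is called *regular* if it is non-zero modulo the maximal ideal and defines a regular scheme. By a *curve* we mean a regular scheme that is finite and flat over $\bar{\mathcal O}$. For $\dim\mathcal O=1$ this is a finite set of points.

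Consider the following conditions. In (R1)–(R3) it is assumed that $u^{\lceil i\alpha\rceil}$ divides $a_i$ for all $i$.

**(R1)** $a_0=1$. Either $\alpha\in\{\frac16,\frac56\}$ and $a_{6,6\alpha}$ is a unit, or $\alpha\in\{\frac14,\frac34\}$ and $a_{4,4\alpha}$ is a unit.

**(R2)** $a_0=1$, $\alpha\in\{\frac13,\frac23\}$, and $y^2+a_{3,3\alpha}y-a_{6,6\alpha}$ is regular.

**(R3)** $\alpha=\frac12$, and $a_{0,0}X^3+a_{2,1}X^2Z+a_{4,2}XZ^2+a_{6,3}Z^3$ is regular.

**(R4)** $u\mid a_1$ and $a_2=\varepsilon u$. For some $N\ge4$, $u^N$ divides $a_3^2$ and $a_6$, and $u^{N+1}$ divides $a_4^2$. If $N$ is even, $y^2+a_{3,N/2}y-a_{6,N}$ is regular. If $N$ is odd, $a_{2,1}x^2+a_{4,(N+1)/2}x+a_{6,N}$ is regular.

**(R5)** $y^2+a_{1,0}y-a_{2,0}$ is regular. For some $N\ge1$, $u^N$ divides $a_3^2$, $a_4^2$ and $a_6$. If $N$ is odd, $a_{6,N}$ is a unit. If $N$ is even, the following form is regular:
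$$Y^2+a_{1,0}XY-a_{2,0}X^2+a_{3,N/2}YZ-a_{4,N/2}XZ-a_{6,N}Z^2 .$$

**Lemma 11.** *Under any of these conditions, finitely many blowups of singular curves make (4) regular above $x=y=u=0$. At each stage the singular points above this locus form disjoint curves of multiplicity two. In particular the blowups are crepant, and the fibres over $\mathcal O$ stay one-dimensional.*

*Proof.* Write the equation as $y^2+gy=f$, and blow up $(x,y,u)$. Because of the term $y^2$, only the $x$-chart and the $u$-chart are needed. The exceptional divisor is the conic given by the quadratic part of the equation. It is a Cartier divisor, so the blowup is regular wherever this conic is. Two situations recur.

(A) Let $g\in(x,u)^2$ and $f\in(x,u)^3$, and let $\Phi$ be the cubic form of $f$. If $z$ is the exceptional coordinate, the new equation is $y^2+zg_1y=zf_1$, where $f_1$ restricts to $\Phi$. Its singular points on $z=0$ are given by $y=\Phi=0$. Where $\Phi$ is regular, $y,z,f_1$ are part of a regular system of parameters. There, one more blowup gives a smooth conic.

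(B) Let the equation be $y^2+\lambda_1uy+\lambda_2u^2=\varepsilon ux^j$, where $y^2+\lambda_1y+\lambda_2$ is regular modulo $(x,u)$. For $j=1$ the conic is smooth. For $j\ge2$ it is a cone, regular away from its vertex. The vertex is the origin of the $x$-chart, where the equation has the same shape with $j-1$. So $j$ blowups resolve it.

*(R1).* For $\alpha=\frac16$ the hypersurface is regular. For $\alpha=\frac14$ the conic is smooth.

For $\alpha=\frac56$ or $\frac34$, the polynomial $f$ is a binomial with unit coefficients plus terms of higher weight, for the weights that make the binomial homogeneous. The square $g^2$ also has higher weight. This description persists along the chain
$$x^3+u^5\ \longrightarrow\ x^3+u^3x\ \longrightarrow\ ux^3+u^2x\ \longrightarrow\ ux^2+u^2x .$$
The first arrow is the $u$-chart followed by exchanging $x$ and $u$. The second is the $u$-chart, and the third is the $x$-chart. Each step is of type (A), and $\Phi$ is regular except at the origin of the chart named. For the last binomial $\Phi$ has three distinct roots.

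*(R2).* For $\alpha=\frac13$ the conic is a cone over the given quadratic. At its vertex, in the $x$-chart, the equation has the linear term $x$. For $\alpha=\frac23$, step (A) has $\Phi=X^3$, and the $u$-chart has the shape (B) with $j=3$.

*(R3).* This is (A).

*(R4).* Step (A) has $\Phi=X^2(a_{0,0}X+a_{2,1}Z)$, which is regular away from $X=0$. In the $u$-chart, $(a_0,a_3,a_4,a_6)$ becomes $(ua_0,\,a_3/u,\,a_4/u,\,a_6/u^2)$. So $N$ drops by $2$, and we arrive at $N=3$ or $N=2$ with $u\mid a_0$. For $N=3$ the cubic is $Z$ times the given quadratic, and (R3) holds. For $N=2$ we have the shape (B) with $j=2$.

*(R5).* For $N\ge3$ the conic is a cone over $y^2+a_{1,0}y-a_{2,0}$. Its vertex is the origin of the $u$-chart, where (R5) holds with $N-2$. For $N=2$ the conic is regular. For $N=1$ the hypersurface is regular. $\square$

### 7.2. Proof of Proposition 1

This is Tate's algorithm over an arbitrary residue field; compare [Sz2]. Take $\mathcal O=\mathcal O_{S,D}$ and a reduced equation, and put $\alpha=h_D$. If $\alpha\notin\{0,\frac12\}$, then (R1) or (R2) holds.

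Let $\alpha=\frac12$. Either (R3) holds, or the cubic has a rational double root and a simple root. Move the double root to $0$. The divisibility conditions of (R4) then hold with $N=4$. If the quadratic in (R4) is not regular, it has a rational double root. Translating $y$ by a multiple of $u^{N/2}$, or $x$ by a multiple of $u^{(N-1)/2}$, then raises $N$.

Let $\alpha=0$. If the closed fibre is regular, so is $W$. Otherwise its non-regular point is rational, since the fibre has arithmetic genus one. Move this point to the origin. As the equation is reduced, $y^2+a_{1,0}y-a_{2,0}$ is regular. The divisibility conditions of (R5) hold with $N=1$.

If the last condition of (R5) fails for odd $N$, we may replace $N$ by $N+1$. If it fails for even $N$, the conic is a cone with a rational vertex, which lies off $Z=0$. Moving the vertex to $X=Y=0$ raises $N$.

In both cases $N$ cannot grow forever. Otherwise we would get $a_3=a_4=a_6=0$ over the completion. So Lemma 11 applies. $\square$

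### 7.3. Proof of Proposition 3

We first record two normal forms, which hold at free points and at corners.

*Nodal form.* Suppose that the closed fibre is nodal. By Hensel's lemma we can move the critical point of $F$ to the origin, so that $a_3=a_4=0$. Then $\Delta=-a_6\big((a_1^2+4a_2)^3+432a_6\big)$ is a unit times $a_6$.

*Starred form for $p\ne2$.* Suppose that the polygon has the single vertex $(\frac12,0)$, and that this vertex is starred. Complete the square and normalize. By Hensel's lemma we can move to the origin the critical point of the cubic that lies at its double root. Then $a_1=a_3=a_4=0$ and $a_2=\varepsilon u$. The discriminant $\Delta=-16a_6(4a_2^3+27a_6)$ is a unit times $u^3a_6$.

In both cases $a_6\ne0$, so $\Delta\ne0$. Hence $a_6$ is a unit times a monomial in the equations of $B$.

Now let $s$ be final, and take a prepared equation. The element $a_{i,i\alpha}$ of the discrete valuation ring $R/(u)$ has order at least $i\beta$. The closed fibre of $W$ has at most one singular point. So it suffices to show that $W$ is regular or that Lemma 11 applies.

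*Case 1: $\beta=0$.* If the closed fibre is smooth, then $W$ is regular. The nodal form satisfies (R5), and the starred form satisfies (R4). Otherwise the table in 4.3 gives (R1), or gives (R2) or (R3) with an étale polynomial.

*Case 2: $\beta=\frac16$.* Here $a_{6,6\alpha}$ has order one, and the other $a_{i,i\alpha}$ are non-units. For $\alpha=0$ the model $W$ is regular. For $\alpha=\frac13,\frac12,\frac23$ we get (R2) or (R3) with an Eisenstein polynomial.

*Case 3: $p=2$, $s$ is starred and $d\le1$.* Take an equation that computes $d$.

Let $P=(\frac12,0)$, and write $w_0(J)=(N+1,d)$. If $d=0$, then $\Omega=0$, so $\mathcal D\neq0$, and the quadratic of (R4) is étale. If $d=1$, it is an Eisenstein polynomial. This gives (R4) when $N\ge4$. If $N=3$, then $d=1$ and $a_{6,3}$ has order one, so (R3) holds.

Let $P=(0,\frac12)$, and write $w_0(J)=(N,d)$, where $N\ge1$. The polynomial $y^2+a_{1,0}y-a_{2,0}$ is Eisenstein. We check the last condition of (R5).

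- If $N$ is odd, the value $w_0(J)$ is attained by $a_2a_6$. So $a_{6,N}$ is a unit.
- If $N$ is even and $d=0$, then $a_{4,N/2}$ is a unit, and the conic in (R5) is smooth.
- If $N$ is even and $d=1$, then $\Omega=0$, so $a_{3,N/2}$ is a unit. The closed fibre of the conic consists of two lines meeting at $Y=Z=0$. The conic is regular there, because $a_{2,0}$ has order one. $\square$

## 8. The monomial case

We prove Proposition 4. We may assume that all $s_j$ are corners or that all are free. In the second case the $s_j$ lie on the strict transforms of a regular formal curve transversal to $B$, and we take $v=0$ to be this curve.

In both cases the parameters at $s_j$ are Laurent monomials in $u,v$. There is a monomial order $w$ such that a Laurent monomial has $w\ge0$ exactly when it is regular at $s_j$ for large $j$. Any finite set of inequalities between values of $w$ thus turns into divisibility relations at $s_j$ for large $j$.

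Take a prepared equation at $s_0$. For large $j$ its pullback has a polygon with one vertex, whose form is $\operatorname{in}_wF$. After scaling by a boundary monomial it is an equation of $W$, by Lemma 1. So we may assume that the polygon has a single vertex $(\alpha,\beta)$ at every $s_j$.

Suppose that $p=2$, and that the vertex is starred and equal to $(\frac12,0)$. Normalize it and apply Lemma 3 for $w$. At all sufficiently late points of the sequence, $J$ is then generated by a monomial and the conic is proper. Whenever this situation occurs, we assume that we have reached such a point.

### 8.1. Free points

The curve $v=0$ is not in the boundary, so $W$ is regular over its generic point. Therefore $v^2$ does not divide all of $a_3^2$, $a_4^2$ and $a_6$. It follows that $\beta\le\frac16$, and that $d\le1$ if $p=2$ and the vertex is starred.

So the point is final, unless $\beta=\frac16$ and $\alpha\in\{\frac16,\frac56\}$. In that case the next point has $\alpha'\equiv\alpha+\frac16$ modulo $\mathbb Z$, and it is final. Proposition 3 now applies.

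### 8.2. Corners

Modulo $\mathbb Z$, a blowup replaces the unordered pair $\{\alpha,\beta\}$ by $\{\alpha,\alpha+\beta\}$ or by $\{\alpha+\beta,\beta\}$. We claim that every sequence reaches one of the pairs
$$\{\alpha,0\},\quad\{\tfrac13,\tfrac16\},\quad\{\tfrac12,\tfrac16\},\quad\{\tfrac23,\tfrac16\},\quad\{\tfrac12,\tfrac14\},\quad\{\tfrac12,\tfrac13\}.\tag{5}$$

A pair with sum $0$ is followed by a pair containing $0$. The remaining pairs outside (5) are listed below, with the entries multiplied by the order of the vertex.

| Order | Transitions |
|---|---|
| $3$ | $\{1,1\}\to\{1,2\}$; $\ \{2,2\}\to\{1,2\}$ |
| $4$ | $\{1,1\}\to\{1,2\}$; $\ \{3,3\}\to\{2,3\}$; $\ \{2,3\}\to\{1,2\}$ or $\{1,3\}$ |
| $6$ | $\{1,1\}\to\{1,2\}$; $\ \{5,5\}\to\{4,5\}$; $\ \{4,5\}\to\{3,4\}$ or $\{3,5\}$; $\ \{3,4\}\to\{1,3\}$ or $\{1,4\}$; $\ \{3,5\}\to\{2,3\}$ or $\{2,5\}$; $\ \{2,5\}\to\{1,2\}$ or $\{1,5\}$ |

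There is no cycle, so the claim holds. Name the parameters so that $(\alpha,\beta)$ is ordered as in (5). There are three cases.

*(1) The closed fibre is nodal.* In the nodal form we have $a_6=\varepsilon u^Nv^M$. After at most one more blowup of the base, $N$ and $M$ are not both odd.

Blowing up $(x,y,u)$ lowers $N$ by $2$, and blowing up $(x,y,v)$ lowers $M$ by $2$. Each exceptional conic is smooth away from $X=Y=0$. So in either order the standard process ends with $N+M\le1$ and a regular scheme. The point is good.

*(2) The vertex is not starred, the closed fibre is not nodal, and $\beta\le\frac16$.* By Cases 1 and 2 of 7.3, either $W$ is regular or Lemma 11 applies along $u=0$. The result is regular, so there is nothing to blow up over the generic point of $v=0$. The point is good.

*(3) The vertex is $(\frac12,\frac14)$, or $(\frac12,\frac13)$, or is starred and equal to $(\frac12,0)$.* The standard process treats $v=0$ first. Blowing up $(x,y,v)$ in (4) gives, in the $v$-chart,
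$$(a_0,a_3,a_4,a_6)\ \longmapsto\ (va_0,\ a_3/v,\ a_4/v,\ a_6/v^2).$$

For the first two vertices we do this once. For the starred vertex, $J$ is generated by a monomial $u^{N+1}v^M$ with $N\ge3$ and $(N,M)\ne(3,0)$. For $p\ne2$ this follows from the starred form in 7.3. In this case we do it $\lfloor M/2\rfloor$ times.

Throughout, $u^{\lceil i/2\rceil}$ divides $a_i$. Modulo $(y,u)^2$ the equation is therefore, up to sign, $x^2(a_0x+a_2)$ in the $v$-chart, with the new $a_0$. In the $x$-chart it is $a_0x+a_2$, with the old $a_0$. Either $a_2=\varepsilon u$, or there is just one blowup, with old $a_0=1$, new $a_0=v$ and $uv\mid a_2$. In both situations the only possible singular point above $s$ is the origin of the $v$-chart.

At the last such origin Lemma 11 applies along $u=0$, as we now check.

- For $(\frac12,\frac14)$, the cubic of (R3) reduces modulo $v$ to $Z^2(\varepsilon X+\lambda Z)$ for some $\lambda\in k$. For $(\frac12,\frac13)$ it reduces to $\varepsilon Z^3$. In both cases it is regular at $Z=0$, because $a_0=v$.
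- For the starred vertex, $M$ has become $0$ or $1$. Accordingly the quadratic of (R4) is étale or Eisenstein, as in 7.3. So (R4) holds if $N\ge4$. If $N=3$ and $v\mid a_0$, the cubic reduces modulo $v$ to $Z$ times this quadratic. If $N=3$ and $a_0=1$, then $M=1$. In either case the cubic has a multiple root modulo $v$ only when $M=1$. That root is $X=0$, and $a_{6,3}$ has order one. So (R3) holds.

We have blown up singular curves, first over $v=0$ and then over $u=0$, and we have arrived at a regular scheme. No singular point over the generic point of $v=0$ can have been left out, since the later blowups would not have removed it. So this sequence of blowups is the standard process. Its fibres are one-dimensional, and the point is good.

This proves Proposition 4 and completes the proof of Theorem 1. $\square$
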